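\documentclass[a4paper,11pt]{scrartcl}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage{microtype}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage[nameinlink]{cleveref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem,style=definition]{definition}

\newcommand{\fvs}{\textsf{\textup{FVS}}}
\newcommand{\fvsp}{\textsf{\textup{Precedence-FVS}}}
\newcommand{\cutfvs}{\textsf{\textup{Cut-FVS}}}
\newcommand{\ptol}{\textsf{\textup{Ptolemaic-Deletion}}}
\newcommand{\vc}{\textsf{\textup{Vertex-Cover}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\half}{\tfrac{1}{2}}

\title{Feedback Vertex Sets under Precedence Constraints}
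\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set of vertices in a digraph is \emph{closed} if no arc leaves it. We give a
deterministic $2$-approximation algorithm for finding a closed set of minimum
weight that meets every cycle of the underlying undirected graph. The best
previous factor, due to Ahn, Kim, and Lee, was $63$, for a restricted class of
acyclic digraphs. The factor $2$ is optimal under the Unique Games Conjecture,
already for that class.

As a consequence, feedback vertex set remains $2$-approximable when one also
pays for the edges leaving the deleted set. We also improve the approximation
factor for weighted vertex deletion to Ptolemaic graphs from $68$ to $5$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Feedback Vertex Set problem (\fvs) asks for a minimum-weight set of vertices
whose removal turns an undirected graph into a forest. Bafna, Berman, and
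Fujito~\cite{BBF99} and Becker and Geiger~\cite{BG96} gave $2$-approximation
algorithms, which Chudak, Goemans, Hochbaum, and Williamson later explained in
primal-dual terms~\cite{CGHW98}. There is a standard approximation-preserving
reduction from \vc{} to \fvs, so no smaller constant is possible under the
Unique Games Conjecture (UGC), unless $\mathrm{P}=\mathrm{NP}$~\cite{KR08}. A
recent preprint proves the same hardness for \vc{} without the
UGC~\cite{OpenAI26}.

Much less is known when the choices of vertices depend on each other. Ahn, Kim,
and Lee~\cite{AKL22} introduced \fvs{} with \emph{precedence constraints}, in
which every edge has a direction, and deleting its tail obliges us to delete its
head. The problem arises in deleting vertices to obtain a Ptolemaic graph. There
the cycles to be destroyed run through cliques, and a clique disappears only
when all the cliques inside it do. They gave a $63$-approximation algorithm for
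the precedence problem, and derived from it a $68$-approximation algorithm for
the Ptolemaic one. To our knowledge these are the best published factors, while
the best lower bound for both problems is $2$. The combinatorial algorithms for
\fvs{} do not apply directly: they take a vertex once its weight has been paid
for, and such a vertex may now have expensive descendants.

\paragraph{Our results.}
Our digraphs have no loops, but may have parallel and antiparallel arcs. We call
a digraph a \emph{forest} if its underlying undirected multigraph has no cycle;
two arcs on the same pair of vertices count as a cycle. A set $S$ of vertices is
\emph{closed} if $u\in S$ implies $v\in S$ for every arc $(u,v)$. We write
$w(S)=\sum_{v\in S}w(v)$.

\begin{definition}[\fvsp]
Given a digraph $D=(V,A)$ and weights $w:V\to\mathbb{Q}$ with $w(S)\geq 0$ for
every closed set $S$, find a closed set $S$ of minimum weight such that $D-S$ is
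a forest.
\end{definition}

The problem of~\cite{AKL22} is the special case in which the weights are
non-negative, $D$ is acyclic, and the ancestors of each vertex induce an
in-tree. Our main result shows that precedence constraints cost nothing in the
approximation factor, even without these restrictions.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
\fvsp{} has a deterministic polynomial-time $2$-approximation algorithm.
\end{restatable}

Allowing individual weights to be negative lets us charge for the boundary of
the solution as well.

\begin{definition}[\cutfvs]
Given an undirected graph $G=(V,E)$, weights $w(v)\geq 0$, and two costs
$c(u,v),c(v,u)\geq 0$ for each edge $uv$, find a set $S\subseteq V$ such that
$G-S$ is a forest, minimising
\[
\cost(S)=w(S)+\sum_{uv\in E,\ u\in S,\ v\notin S}c(u,v).
\]
\end{definition}

\begin{corollary}\label{cor:cut}
\cutfvs{} has a deterministic polynomial-time $2$-approximation algorithm.
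\end{corollary}

\begin{proof}
Let $D$ have vertex set $V\cup E$, and arcs $(e,u)$ and $(e,v)$ for every edge
$e=uv$. Put $\omega(u)=w(u)+\sum_{uv\in E}c(u,v)$ for $u\in V$, and
$\omega(e)=-c(u,v)-c(v,u)$ for $e=uv$. Let $T$ be closed in $D$, and let
$S=T\cap V$. Every edge in $T$ has both ends in $S$, so
\[
\omega(T)=\cost(S)+\sum_{uv\in E\setminus T,\ u,v\in S}\bigl(c(u,v)+c(v,u)\bigr)
\geq \cost(S)\geq 0 .
\]
The first inequality is an equality when $T$ contains every edge inside $S$.
Moreover, $D-T$ is a subdivision of $G-S$ together with some vertices of degree
at most one, so it is a forest exactly when $G-S$ is. Now
apply~\Cref{thm:main} to $(D,\omega)$.
\end{proof}

For $c=0$ this construction turns \fvs{} into the special case
of~\cite{AKL22}. Hence the factor $2$ is UGC-optimal in~\Cref{thm:main},
in~\Cref{cor:cut}, and in that special case.

\medskip
We now turn to the problem for which precedence constraints were introduced. A
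graph is \emph{chordal} if it has no induced cycle of length at least four. The
\emph{gem} is a four-vertex path plus a vertex adjacent to all four. A graph is
\emph{Ptolemaic} if it is chordal and has no induced gem; equivalently, if it is
both chordal and distance-hereditary~\cite{Howorka81}.

\begin{definition}[\ptol]
Given an undirected graph $G$ with non-negative vertex weights, find a set $X$
of minimum weight such that $G-X$ is Ptolemaic.
\end{definition}

\begin{restatable}{theorem}{thmPtol}\label{thm:ptol}
\ptol{} has a deterministic polynomial-time $5$-approximation algorithm. On
graphs with no induced $C_4$ and no induced gem, it has a deterministic
polynomial-time $2$-approximation algorithm.
\end{restatable}

The second factor is UGC-optimal. Indeed, subdividing every edge of an
unweighted instance of \fvs{} preserves the optimum and leaves no cycle shorter
than six, and such a graph is Ptolemaic only if it is a forest. We do not claim
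that the first factor is optimal.

\paragraph{Related work.}
Our algorithm uses iterative rounding, a method due to Jain~\cite{Jain01}, and
the standard uncrossing of forest constraints (see~\cite{LRS11}). For plain
\fvs, Chandrasekaran, Chekuri, Fiorini, Kulkarni, and Weltge gave efficiently
solvable linear programs (LPs) with integrality gap at most
$2$~\cite{CCFKW25}. Very recently, Chandrasekaran, Chekuri, and Kulkarni proved
a conjectured extreme point property for \fvs{} and obtained a
$2$-approximation by iterative rounding~\cite{CCK26}. \Cref{thm:vertex} below is
a statement of the same kind for a different polytope.

The difficulty with precedence constraints is that they add inequalities
$x(u)\leq x(v)$ to the LP. These can be tight at an extreme point, and then have
to be counted alongside the tight forest constraints. We avoid this by using two
LPs. The first is a relaxation of the problem, and is solved only once. In the
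second, an arc $(u,v)$ has length $x(v)-x(u)$, so that its precedence constraint
becomes the forest constraint of the set $\{u,v\}$. The second LP is not a
relaxation, but it contains the part of the first solution that lies below
$\half$, and this suffices.

The reduction from \ptol{} to \fvsp{} is due to Ahn, Kim, and Lee~\cite{AKL22},
who build on the description of Ptolemaic graphs by Uehara and Uno~\cite{UU09}.
We include a short proof of it. We remove the small obstructions with the local
ratio technique of Bar-Yehuda and Even~\cite{BE85}.

\section{\texorpdfstring{Algorithm from~\Cref{thm:main}}{Algorithm from Theorem 2}}\label{sec:alg1}

Fix an instance $(D,w)$ with $D=(V,A)$, and let $\OPT$ be its optimum. For
$U\subseteq V$, let $A[U]$ be the multiset of arcs with both ends in $U$. We use
two results from~\cite{GLS88}. A submodular function can be minimised in
polynomial time, also over the sets containing a given element. An optimal
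extreme point of a non-empty rational polytope can be found in polynomial time,
given a polynomial-time separation algorithm and a polynomial bound on the
encoding length of each defining inequality.

The first LP minimises $\sum_{v\in V}w(v)x(v)$ over $x\in[0,1]^V$ subject to
\begin{align}
x(u)&\leq x(v) &&\text{for all }(u,v)\in A,\label{eq:prec}\\
\sum_{(u,v)\in A[U]}\bigl(1-x(v)\bigr)&\leq\sum_{v\in U\setminus\{r\}}\bigl(1-x(v)\bigr)
&&\text{for all }r\in U\subseteq V.\label{eq:subtour}
\end{align}
The constraints~\eqref{eq:subtour} are a form of the generalised subtour
elimination constraints (see~\cite{Goemans94}).

Let $x$ be the indicator vector of a solution $S$. It
satisfies~\eqref{eq:prec} because $S$ is closed. For the same reason, an arc
whose head is outside $S$ also has its tail outside $S$. Thus the left-hand side
of~\eqref{eq:subtour} counts the arcs of the forest $D[U\setminus S]$. This
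number is at most $|U\setminus S|-1$ if $r\notin S$, and at most
$|U\setminus S|$ if $r\in S$. So~\eqref{eq:subtour} holds, and the optimum of
the LP is at most $\OPT$. For fixed $x\in[0,1]^V$ and $r$, the slack
in~\eqref{eq:subtour} is a submodular function of $U\ni r$. Hence the LP can be
solved in polynomial time.

For the second LP, associate with a vector $x$ the numbers
\[
z_x(a)=1+x(u)-x(v)\qquad\text{for }a=(u,v)\in A,
\]
write $z_x(F)=\sum_{a\in F}z_x(a)$, and define the polytope
\[
P(D)=\Bigl\{x\in[0,\half]^V \Bigm| z_x(A[U])\leq|U|-1
\text{ for all non-empty }U\subseteq V\Bigr\}.
\]
We record four properties.
\begin{enumerate}
\item[(P1)] If $x\in P(D)$ and $a=(u,v)\in A$, then $\half\leq z_x(a)\leq 1$,
and so $x(u)\leq x(v)$. The lower bound comes from $x\in[0,\half]^V$, and the
upper bound then follows from the constraint for $\{u,v\}$.
\item[(P2)] If $x\in P(D)$ and $S\subseteq V$, then the restriction of $x$ to
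$V\setminus S$ lies in $P(D-S)$.
\item[(P3)] The zero vector lies in $P(D)$ if and only if $D$ is a forest.
\item[(P4)] We can separate over $P(D)$ in polynomial time, since
$|U|-z_x(A[U])$ is submodular in $U$ whenever $z_x\geq 0$.
\end{enumerate}

The following lemma takes us from the first LP to the second.

\begin{lemma}\label{lem:transfer}
Let $x\in[0,1]^V$ satisfy~\eqref{eq:prec} and~\eqref{eq:subtour}, and let
$S=\{v\mid x(v)\geq\half\}$. Then the restriction of $x$ to $V\setminus S$ lies
in $P(D-S)$.
\end{lemma}

\begin{proof}
We show that $z_x(A[U])\leq|U|-1$ for non-empty $U\subseteq V\setminus S$, by
induction on $|U|$. This is clear for $|U|=1$, so let $|U|\geq 2$. Let
$\deg(v)$ be the number of arcs in $A[U]$ incident with $v$. If $\deg(v)\leq 1$
for some $v\in U$, apply the induction hypothesis to $U\setminus\{v\}$. The arc
at $v$, if there is one, contributes at most $1$ by~\eqref{eq:prec}.

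We may thus assume that $\deg(v)\geq 2$ for all $v\in U$. Put $y=1-x$, so that
$y(v)>\half$ on $U$. Every arc $a=(u,v)$ satisfies
\[
z_x(a)=2y(v)-\bigl(y(u)-\half\bigr)-\bigl(y(v)-\half\bigr).
\]
Summing over $A[U]$ and using~\eqref{eq:subtour} for any $r\in U$ gives
\begin{align*}
z_x(A[U])
&=2\sum_{(u,v)\in A[U]}y(v)-\sum_{v\in U}\deg(v)\bigl(y(v)-\half\bigr)\\
&\leq 2\sum_{v\in U\setminus\{r\}}y(v)-2\sum_{v\in U}\bigl(y(v)-\half\bigr)
=|U|-2y(r)<|U|-1.\qedhere
\end{align*}
\end{proof}

The next result is the heart of the algorithm. The reason behind it is that the
tight constraints impose fewer independent equations than there are positive
variables.

\begin{theorem}\label{thm:vertex}
For every digraph $D$, every non-zero extreme point of $P(D)$ has a coordinate
equal to $\half$.
\end{theorem}

\begin{proof}
Let $x\in P(D)$ be non-zero with all coordinates below $\half$. We show that $x$
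is not an extreme point. Write $z=z_x$ and $W=\{v\mid x(v)>0\}$. By (P1) and the
assumption on $x$,
\begin{equation}\label{eq:heavy}
\half<z(a)\leq 1\qquad\text{for all }a\in A.
\end{equation}
Call a non-empty set $U$ \emph{tight} if $z(A[U])=|U|-1$. All singletons are
tight. For a vector $\delta\in\mathbb{R}^V$ that vanishes outside $W$, put
\[
d(U)=\sum_{(u,v)\in A[U]}\bigl(\delta(u)-\delta(v)\bigr).
\]
It suffices to find such a $\delta\neq 0$ with $d(U)=0$ for every tight $U$.
Indeed, $0<x(v)<\half$ on $W$, so both $x+\varepsilon\delta$ and
$x-\varepsilon\delta$ then lie in $P(D)$ for small $\varepsilon>0$.

\medskip\noindent
\emph{Step 1: vertices outside $W$ give no new equations.}
We claim that, whatever $\delta$ is,
\begin{equation}\label{eq:same}
d(U)=d(B)\qquad\text{if $B\subseteq U$ are tight and }(U\setminus B)\cap W=\emptyset.
\end{equation}
Let $C_1,\ldots,C_k$ be the vertex sets of the connected components of the
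underlying graph of $D[U\setminus B]$. Every arc inside $C_j$ has $z(a)=1$, and
there are at least $|C_j|-1$ such arcs. Hence $C_j$ is tight. Let $s_j$ be the
sum of $z$ over the arcs between $B$ and $C_j$, in either direction. The
constraint for $B\cup C_j$ reads
\[
(|B|-1)+(|C_j|-1)+s_j\leq|B|+|C_j|-1,
\]
so $s_j\leq 1$. Since $U$ is tight,
\[
(|B|-1)+\sum_{j=1}^k(|C_j|-1)+\sum_{j=1}^k s_j=|U|-1,
\]
so $\sum_j s_j=k$. Therefore $s_j=1$ for every $j$. By~\eqref{eq:heavy}, there is
exactly one arc $a$ between $B$ and $C_j$, and it has $z(a)=1$. Thus $x$ takes
the same value at both ends of $a$, and this value is $0$. We conclude that
every arc in $A[U]\setminus A[B]$ has both ends outside $W$, which
proves~\eqref{eq:same}.

\medskip\noindent
\emph{Step 2: choosing $\delta$.}
Two sets \emph{cross} if they intersect and neither contains the other, and a
family is \emph{laminar} if no two of its members cross. Let $\cL$ be a maximal
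laminar family of tight sets. The sets $L\cap W$, for $L\in\cL$, form a laminar
family on the non-empty set $W$. So at most $|W|-1$ distinct ones have two or
more elements. For each of these, choose one $L\in\cL$ giving rise to it and
impose the equation $d(L)=0$. This is a system of at most $|W|-1$ homogeneous
linear equations in $|W|$ unknowns. Let $\delta$ be a non-zero solution.

We check that $d(L)=0$ for every $L\in\cL$. This is clear if
$L\cap W=\emptyset$. If $L\cap W=\{v\}$, use~\eqref{eq:same} with $B=\{v\}$.
Otherwise $L\cap W=L'\cap W$ for a chosen set $L'$. The sets $L$ and $L'$
intersect, so one contains the other, and~\eqref{eq:same} gives
$d(L)=d(L')=0$.

\medskip\noindent
\emph{Step 3: uncrossing.}
Suppose that some tight set $T$ has $d(T)\neq 0$, and choose one that crosses as
few members of $\cL$ as possible. Then $T\notin\cL$, so by maximality $T$
crosses some $L\in\cL$. Let $F$ consist of the arcs between $T\setminus L$ and
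$L\setminus T$, and put $g(U)=|U|-1-z(A[U])$. Then
\[
0=g(T)+g(L)=g(T\cap L)+g(T\cup L)+z(F).
\]
All three terms on the right are non-negative. Hence $T\cap L$ and $T\cup L$ are
tight, and $F$ is empty by~\eqref{eq:heavy}. It follows that
\[
d(T)=d(T)+d(L)=d(T\cap L)+d(T\cup L).
\]
Since $\cL$ is laminar, any $R\in\cL$ that crosses $T\cap L$ is contained in
$L$, and any $R\in\cL$ that crosses $T\cup L$ contains $L$ or is disjoint from
it. In each case $R$ also crosses $T$. Moreover, $L$ crosses $T$ but crosses
neither $T\cap L$ nor $T\cup L$. So both of these sets cross fewer members of
$\cL$ than $T$ does, and $d(T\cap L)=d(T\cup L)=0$. This contradicts
$d(T)\neq 0$.
\end{proof}

With these two results we can describe and analyse the algorithm.

\thmMain*

\begin{proof}
Compute an optimal solution $x^*$ of the first LP and set
$S=\{v\mid x^*(v)\geq\half\}$. Then repeat the following.
\begin{enumerate}
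\item Find an extreme point $x'$ of $P(D-S)$ minimising
$\sum_{v\notin S}w(v)x'(v)$.
\item If $x'=0$ (which includes the case $S=V$), output $S$ and stop.
\item Otherwise, add to $S$ every vertex $v$ with $x'(v)=\half$.
\end{enumerate}
We show that at the start of every round, $S$ is closed and there is some
$x\in P(D-S)$ with
\begin{equation}\label{eq:invariant}
w(S)+2\sum_{v\notin S}w(v)x(v)\leq 2\,\OPT.
\end{equation}
In particular, the polytope in the first step is never empty.

For the first round, $S$ is closed by~\eqref{eq:prec}. Let $x$ be the
restriction of $x^*$ to $V\setminus S$, which lies in $P(D-S)$
by~\Cref{lem:transfer}. For every $\theta$, the set
$S_\theta=\{v\mid x^*(v)>\theta\}$ is closed, so $w(S_\theta)\geq 0$. The
left-hand side of~\eqref{eq:invariant} is therefore
\[
2\sum_{v\in V}w(v)\min\bigl(x^*(v),\half\bigr)
=2\int_0^{1/2}w(S_\theta)\,d\theta
\leq 2\int_0^{1}w(S_\theta)\,d\theta
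=2\sum_{v\in V}w(v)x^*(v)\leq 2\,\OPT.
\]

Now consider any round. By optimality, \eqref{eq:invariant} also holds with $x'$
in place of $x$. If $x'=0$, then $w(S)\leq 2\,\OPT$ and $D-S$ is a forest by
(P3), as required. Otherwise, let $H=\{v\notin S\mid x'(v)=\half\}$. By (P1),
every arc with its tail in $H$ has its head in $H\cup S$, so $S\cup H$ is
closed. By (P2), the restriction of $x'$ lies in $P(D-(S\cup H))$. Moving a
vertex $v\in H$ into $S$ replaces the term $2w(v)\cdot\half$
in~\eqref{eq:invariant} by $w(v)$, so the left-hand side is unchanged. Thus the
claim holds in the next round.

Finally, $H$ is non-empty by~\Cref{thm:vertex}. Hence there are at most $|V|+1$
rounds, and each takes polynomial time by (P4).
\end{proof}

\section{\texorpdfstring{Algorithm from~\Cref{thm:ptol}}{Algorithm from Theorem 6}}\label{sec:alg2}

We use three classical facts (see~\cite{Golumbic04}). Every non-empty chordal
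graph has a \emph{simplicial} vertex, meaning one whose neighbours form a
clique. A chordal graph on $n\geq 1$ vertices has at most $n$ maximal cliques,
and they can be listed in polynomial time. The intersection graph of a family of
subtrees of a forest is chordal.

For the next two lemmas, let $G=(V,E)$ have no induced $C_4$ and no induced gem.
Let $\cC$ be the family of all non-empty sets $M\cap M'$, where $M$ and $M'$ are
maximal cliques of $G$, possibly equal. The neighbourhood of any vertex contains
no induced $C_4$ and no induced four-vertex path, so it is chordal. Hence $G$
has at most $|V|^2$ maximal cliques, and $\cC$ can be computed in polynomial
time.

\begin{lemma}\label{lem:laminar}
The family $\cC$ is closed under non-empty intersections, and the members of
$\cC$ contained in any one clique form a laminar family.
\end{lemma}

\begin{proof}
Let $M,M_1,M_2$ be maximal cliques, and suppose that $M\cap M_1$ and $M\cap M_2$
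cross. Choose
\[
t\in M\cap M_1\cap M_2,\qquad a\in(M\cap M_1)\setminus M_2,\qquad
b\in(M\cap M_2)\setminus M_1 .
\]
By maximality, some $p\in M_1$ is not adjacent to $b$, and some $q\in M_2$ is
not adjacent to $a$. Then $p\notin M\cup M_2$ and $q\notin M\cup M_1$, so
$t,p,a,b,q$ are distinct. The pairs $pa$, $ab$, $bq$ are edges, and $t$ is
adjacent to $p,a,b,q$. If $pq\in E$, then $p,a,b,q$ induce a $C_4$. Otherwise
the five vertices induce a gem. Both are impossible, so for fixed $M$ the sets
$M\cap M'$ form a laminar family.

Consequently, if $M\cap M_1\cap\cdots\cap M_k$ is non-empty, then the sets
$M\cap M_i$ form a chain and the intersection equals one of them. This proves
the first statement. It also shows that each member of $\cC$ contained in a
maximal clique $M$ has the form $M\cap M'$, which proves the second.
\end{proof}

Let $D$ be the Hasse diagram of $\cC$. That is, $(K,K')$ is an arc if
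$K'\subsetneq K$ and no member of $\cC$ lies strictly between them. A subfamily
of $\cC$ is closed in $D$ exactly when it is closed downwards under inclusion.

For a non-empty clique $Q$ of $G$, let $\cC_Q=\{K\in\cC\mid K\supseteq Q\}$.
By~\Cref{lem:laminar}, this family has a least member $K_Q$. Every member of
$\cC_Q$ has a directed path to $K_Q$ within $\cC_Q$, so $D[\cC_Q]$ is connected.
Again by~\Cref{lem:laminar}, the out-neighbours of any $K$ are pairwise
disjoint. So each member of $\cC_Q$ has at most one out-neighbour in $\cC_Q$,
and $K_Q$ has none. Hence $D[\cC_Q]$ is a tree. We abbreviate $\cC_{\{v\}}$ and
$K_{\{v\}}$ to $\cC_v$ and $K_v$, and for $W\subseteq V$ we put
\[
\cC(W)=\bigcup_{v\in W}\cC_v=\{K\in\cC\mid K\cap W\neq\emptyset\}.
\]

\begin{lemma}\label{lem:forest}
For every $W\subseteq V$, the graph $G[W]$ is Ptolemaic if and only if
$D[\cC(W)]$ is a forest.
\end{lemma}

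\begin{proof}
As $G$ has no induced gem, $G[W]$ is Ptolemaic exactly when it is chordal.
Distinct vertices $u$ and $v$ are adjacent if and only if $\cC_u$ meets $\cC_v$.
So if $D[\cC(W)]$ is a forest, then $G[W]$ is an intersection graph of subtrees
of a forest, and is chordal.

For the converse we use induction on $|W|$, the empty case being trivial. Let
$v$ be simplicial in $G[W]$, let $W'=W\setminus\{v\}$, and let $N$ be the set of
neighbours of $v$ in $W'$. By induction, $D[\cC(W')]$ is a forest. Both $\cC_v$
and $\cC(W')$ are closed upwards, so any arc with its head in one of them also
has its tail there. Thus $D[\cC(W)]$ is the union of the tree $D[\cC_v]$ and the
forest $D[\cC(W')]$. These two share exactly the subgraph induced by
\[
I=\cC_v\cap\cC(W')=\bigcup_{u\in N}\cC_{\{u,v\}}.
\]
Since $v$ is simplicial, some maximal clique $M$ of $G$ contains $N\cup\{v\}$.
Each family $\cC_{\{u,v\}}$ in the union induces a tree containing $M$, so $I$ is
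empty or induces a subtree of $D[\cC_v]$. If $I$ is empty, the union is
disjoint. Otherwise it arises from $D[\cC(W')]$ by repeatedly attaching new
leaves. In both cases it is a forest.
\end{proof}

It remains to transfer the weights to $D$ and to deal with the two small
obstructions.

\thmPtol*

\begin{proof}
First suppose that $G$ has no induced $C_4$ and no induced gem. Give $K\in\cC$
the weight $\omega(K)=w(\{v\mid K_v=K\})$. We translate solutions in both
directions between $(G,w)$ and the instance $(D,\omega)$ of \fvsp.

If $G-X$ is Ptolemaic, let $S=\{K\in\cC\mid K\subseteq X\}$. This family is
closed, and its complement is $\cC(V\setminus X)$. So $D-S$ is a forest
by~\Cref{lem:forest}. Since $v\in K_v$ for all $v$, we have
$\omega(S)\leq w(X)$.

Conversely, let $S$ be closed with $D-S$ a forest, and let
$X=\{v\mid K_v\in S\}$. Then $w(X)=\omega(S)$. If $v\notin X$, then
$K_v\notin S$, and hence no member of $\cC_v$ is in $S$. Thus
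$\cC(V\setminus X)$ induces a subgraph of $D-S$, and $G-X$ is Ptolemaic
by~\Cref{lem:forest}. The second statement now follows from~\Cref{thm:main}.

Now let $G$ be arbitrary, and start with $w'=w$. As long as some set $H_i$ of
vertices of positive $w'$-weight induces a $C_4$ or a gem, subtract
$\varepsilon_i=\min_{v\in H_i}w'(v)$ from $w'$ on $H_i$. Each step creates a new
zero, so there are at most $|V|$ steps. At the end, let
$Z=\{v\mid w'(v)=0\}$. The graph $G-Z$ has no induced $C_4$ and no induced gem.
Compute a $2$-approximate solution $Y$ for $(G-Z,w')$, and output $Y\cup Z$,
which is a solution for $G$.

Let $X^*$ be optimal for $(G,w)$. It meets every $H_i$, so
$w(X^*)\geq w'(X^*)+\sum_i\varepsilon_i$. Also, $X^*\setminus Z$ is a solution
for $G-Z$, so $w'(Y)\leq 2w'(X^*)$. As $|H_i|\leq 5$ for all $i$,
\[
w(Y\cup Z)\leq w'(Y)+5\sum_i\varepsilon_i
\leq 2w'(X^*)+5\sum_i\varepsilon_i\leq 5\,w(X^*).\qedhere
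\]
\end{proof}

\section{Conclusions}

We have determined the approximability of \fvs{} with precedence constraints
under the UGC: the optimal factor is $2$, as it is without them. It matters that
the constraints follow the edges of the graph. If they may join arbitrary pairs
of vertices, then the problem encodes set cover: take an isolated vertex for
each set, and for each element a cycle of weight zero whose vertices force the
sets containing it.

For \ptol{} we have not closed the gap, and the optimal factor lies between $2$
and $5$. In our algorithm, everything beyond the factor $2$ is spent on induced
copies of $C_4$ and the gem, so any improvement has to treat these more
carefully. It would also be interesting to know whether arc lengths defined by
differences of vertex variables can give equally small factors for deletion to
distance-hereditary or chordal graphs.

\end{document}
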